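\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\large On the entanglement spectrum of dual-unitary circuits started from
non-solvable states.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Keywords}: quantum circuits, dual unitarity, entanglement
spectrum, products of random matrices, Lambert function.

\bigskip

\begin{center}
Abstract
\end{center}

In this paper we find the limiting entanglement spectrum of dual-unitary
circuits with random one-site gates, started from a product of pair states
that are not maximally entangled. The local dimension is fixed, and every
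entangling dual-unitary gate on qubits is covered. The rescaled Schmidt
coefficients converge in probability to a universal law, given by the Lambert
function. This yields the von Neumann entropy, and the R\'{e}nyi entropies of
order in $(1/2,2]$, up to an error that tends to zero.

\section{Introduction}

The entanglement spectrum of a pure state of a spin chain is the list of
eigenvalues of its reduced density matrix on one side of a cut. It determines
all the entanglement entropies. Its evolution under interacting local dynamics
can rarely be computed, and for generic circuits it has been studied largely
by numerical and heuristic methods; see Chang et al. (2019) and Gopalakrishnan
and Lamacraft (2019).

Exact answers are available for dual-unitary circuits, whose gates stay
unitary when space and time are exchanged (Bertini et al., 2019b). For the
self-dual kicked Ising chain and special product states, Bertini et al.
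(2019a) showed that the spectrum is flat and that the entropy grows at the
largest possible rate. Piroli et al. (2020) extended this computation to all
dual-unitary gates and to the so-called solvable initial states. Zhou and
Harrow (2022) proved that the largest rate requires dual unitarity. Recent
extensions, such as Pickering and Bertini (2026), enlarge the class of gates
but still work with compatible initial states.

Solvable states are exceptional, and much less is known about the others.
Bertini et al. (2019a) examined them numerically. The closest work to ours is
Foligno and Bertini (2023), who considered arbitrary products of pair states
and inserted random one-site gates into the circuit. They proved that the
entropy still grows at the largest rate if the entangling power of the gate is
high enough, and argued that this should hold for the whole class. Their
theorem concerns the leading order of the entropy and does not describe the
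spectrum.

It is therefore natural to ask what replaces the flat spectrum when the
initial state is not solvable. We answer this question for the model of
Foligno and Bertini, including arbitrarily weakly entangling gates. Of the
$q^{t}$ Schmidt coefficients, a fraction of order $1/t$ carries almost all the
weight, and these coefficients follow a universal law. The gate and the
initial state enter only through one scale factor. To our knowledge, no
limiting spectrum was previously known for non-solvable states.

The proof follows the resolvent of the reduced state while the circuit grows
by one line of gates at a time. Averages over two copies of the circuit, as
used by Foligno and Bertini, give the drift of this evolution. The main
difficulty is to show that the increments are small, which is a statement
about four copies. We reduce it to two copies by an integration by parts along
the line.

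Section 2 describes the model and Section 3 contains the results and some
examples. In Section 4 we compare them with results on entanglement velocity
and on free convolution. The proofs are in Section 5.

\section{Preliminary considerations}

Let $q\geq2$ and $D=q^{2}-1$. On any matrix algebra, $\tau$ is the normalized
trace, $\|X\|_{r}=\tau(|X|^{r})^{1/r}$, and $\|X\|$ is the operator norm.

Fix a unitary $G^{0}$ on $\mathbb{C}^{q}\otimes\mathbb{C}^{q}$ whose partial
transpose is also unitary. This says exactly that $\mathrm{SWAP}\cdot G^{0}$
is dual-unitary. Write $G^{0}=\sum_{k}\sqrt{\lambda_{k}}\,A_{k}\otimes B_{k}$,
where $(A_{k})$ and $(B_{k})$ are orthonormal for $\tau$. The entangling power
$p$ and the parameter $\theta$ are defined by
\[
p=\frac{q^{2}}{D}\Big(1-\sum_{k}\lambda_{k}^{2}\Big),\qquad
\theta=1-\frac{q^{2}}{D}\,p.
\]
We shall assume that
\begin{equation}
0<p<1-q^{-2},\quad\text{that is,}\quad0<\theta<1.\label{gate}
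\end{equation}

The chain consists of consecutive pairs of qudits $(l_{k},r_{k})$,
$k\in\mathbb{Z}$. Each pair starts in the state
\[
\phi=q^{-1/2}\sum_{j}|j\rangle\otimes m|j\rangle,\qquad\tau(m^{\ast}m)=1.
\]
We set $\delta=m^{\ast}m-1$ and assume that
\begin{equation}
\beta=\tau(\delta^{2})>0.\label{state}
\end{equation}
The excluded case, in which $m$ is unitary, is the solvable one.

The chain evolves by a brickwork circuit whose first layer acts on the bonds
between the pairs. Because of the swaps, the qudits $r_{i}$ travel to the
right and the qudits $l_{j}$ travel to the left. We call them wires. For
$i<j$, the wires $r_{i}$ and $l_{j}$ cross in layer $j-i$, where they undergo
a gate $G_{ij}$. These gates are independent copies of
\[
(u_{1}\otimes u_{2})\,G^{0}\,(u_{3}\otimes u_{4}),
\]
where $u_{1},\ldots,u_{4}$ are independent Haar unitaries.

After $t-1$ layers, cut the chain at the bond on which $G_{1t}$ has just
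acted. All the gates other than $G_{ij}$, $1\leq i<j\leq t$, can be applied
last, and each of them acts on one side of the cut. So the entanglement
spectrum consists of the eigenvalues $(\mu_{i})$ of the matrix $\rho_{t}$
obtained by applying the gates $G_{ij}$, $1\leq i<j\leq t$, to
$\phi^{\otimes t}$ and tracing out $l_{1},\ldots,l_{t}$. The entropies are
\[
S_{\alpha}(t)=\frac{\log\tr\rho_{t}^{\alpha}}{1-\alpha},\qquad
S_{1}(t)=-\tr\rho_{t}\log\rho_{t}.
\]

Let $W$ be the Lambert function, so that $W(s)e^{W(s)}=s$. The limit law will
be the probability measure $\nu$ determined by
\begin{equation}
\int\frac{\nu(dx)}{1+sx}=\frac{W(s)}{s},\qquad s>0.\label{nu}
\end{equation}
By Lagrange inversion its moments are $(n+1)^{n-1}/n!$. In particular it has
mean $1$ and is supported in $[0,e]$.

\section{Main Results}

Our first theorem describes the spectrum. Each Schmidt coefficient is counted
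with its own weight.

\begin{theorem}
\label{ThSpectrum}Assume (\ref{gate}) and (\ref{state}). There is a constant
$\gamma\geq\beta$ such that $q^{t}\,\E\tr\rho_{t}^{2}=\gamma t+O(1)$. Define
the random probability measure $\nu_{t}$ by
\[
\int f\,d\nu_{t}=\sum_{i}\mu_{i}\,f\Big(\frac{q^{t}\mu_{i}}{\gamma t}\Big).
\]
Then $\int f\,d\nu_{t}\rightarrow\int f\,d\nu$ in probability, for every
bounded continuous function $f$.
\end{theorem}

The second theorem gives the entropies, including their constant terms.

\begin{theorem}
\label{ThEntropy}Assume (\ref{gate}) and (\ref{state}). For $1/2<\alpha\leq2$,
$\alpha\neq1$,
\[
S_{\alpha}(t)-t\log q+\log(\gamma t)\rightarrow\frac{\log\Gamma(\alpha+1)}
{\alpha-1}-\log\alpha\quad\text{in probability.}
\]
If $\gamma_{E}$ denotes Euler's constant, then
\[
S_{1}(t)-t\log q+\log(\gamma t)\rightarrow1-\gamma_{E}\quad\text{in }
\mathbb{L}_{1}.
\]
\end{theorem}

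\begin{remark}
The constant $\gamma$ is given by an exponentially convergent series in Lemma
\ref{LemPurity}. The proofs use the random one-site gates in an essential way
and say nothing about the periodic circuit without them. We also do not treat
the range $p\geq1-q^{-2}$, which occurs only for $q\geq3$.
\end{remark}

\subsection{Examples}

\textbf{Example 1.} For $q=2$, every admissible $G^{0}$ equals
$\exp(iJZ\otimes Z)$ up to one-site unitaries, where $Z$ is a Pauli matrix
(Bertini et al., 2019b). Here $p=\frac{2}{3}\sin^{2}2J$, so (\ref{gate}) holds
for every entangling gate. The value $J=\pi/4$ gives the gate of the self-dual
kicked Ising chain.

\bigskip

\textbf{Example 2.} For any $q$, the diagonal gate with entries
$e^{2\pi ijk/q}$ has $p=q/(q+1)$ and satisfies (\ref{gate}).

\bigskip

\textbf{Example 3.} If $\phi$ is a product vector, then $\beta=q-1$. So the
theorems apply to all translation invariant pure product states.

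\section{Relation to other limit theorems}

\textbf{Relation to the entanglement velocity.}

Since $\rho_{t}$ has size $q^{t}$, its entropy is at most $t\log q$, and
equality holds for solvable pairs. Theorem \ref{ThEntropy} shows that for any
other pair the deficit is $\log t+O(1)$, with coefficient exactly one. In
particular the velocity is maximal under (\ref{gate}), as Foligno and Bertini
(2023) predicted.

\bigskip

\textbf{Relation to free multiplicative convolution.}

By (\ref{rec}) below, $q^{t}\rho_{t}=XX^{\ast}$, where $X$ is a product of $t$
copies of $m$ separated by unitaries. If the factors were free, the spectrum
would be a free multiplicative convolution power. The Lambert function is
known to govern limits of such powers (Sakuma and Yoshida, 2013). Free
products also describe random tensor networks with several minimal cuts, when
the bond dimension tends to infinity (Collins et al., 2010; Cheng et al.,
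2024). In our setting $q$ is fixed and nearby factors are not free. Theorem
\ref{ThSpectrum} shows that the only effect of this dependence on the limit is
to replace the variance $\beta$ by $\gamma$.

\section{Proofs}

Constants $c,C>0$ may change from line to line. They depend on $q$, $G^{0}$,
$m$ and, from Section 5.3 on, on a fixed number $C_{0}$. Any further
dependence is shown by a subscript.

\subsection{Preliminary identities}

Fix a Hermitian basis $\sigma_{0}=1,\sigma_{1},\ldots,\sigma_{D}$ of the
$q\times q$ matrices, orthonormal for $\tau$. Then $\|\sigma_{a}\|\leq\sqrt{q}$
and, if $\mathsf{S}$ is the swap,
\begin{equation}
\sum_{a=0}^{D}\sigma_{a}\otimes\sigma_{a}=q\mathsf{S},\qquad\sum_{a=0}^{D}
\sigma_{a}X\sigma_{a}=q^{2}\tau(X).\label{basis}
\end{equation}
From now on the indices $a,b,a',b'$ run over $1,\ldots,D$.

A \emph{string} $P$ is a tensor product of basis elements, and $|P|$ is the
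number of its nontrivial factors. For a set $J$ of wires, let $\cN_{J}$
multiply each string by $\theta^{n}$, where $n$ is the number of its nontrivial
factors in $J$. Both $\cN_{J}$ and its square root are tensor products of
depolarizing channels. For Hermitian $X$ put
\[
\|X\|_{J}^{2}=\tau(X\cN_{J}X)=\|\cN_{J}^{1/2}X\|_{2}^{2}.
\]
When $J$ is the set of all wires we write $\cN$ and $\|X\|_{\theta}$. Note that
$\|X\|_{J}^{2}\leq\theta^{-|J^{c}|}\|X\|_{\theta}^{2}$, and that
$0\leq X\leq X'$ implies $\|X\|_{J}\leq\|X'\|_{J}$.

\begin{lemma}
\label{LemLine}Let one wire cross a set $J$ of $n\geq1$ other wires through
independent gates $G_{1},\ldots,G_{n}$, distributed as the $G_{ij}$ or as their
partial transposes. Let $V=G_{n}\cdots G_{1}$. For $\sigma_{a}$ acting on the
distinguished wire,
\[
V^{\ast}\sigma_{a}V=\sum_{b}M_{ab}\otimes\sigma_{b},\qquad M=L^{(n)}\cdots
L^{(1)}.
\]
Here $L^{(i)}$ is a unitary $D\times D$ matrix, determined by $G_{i}$, whose
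entries are Hermitian operators on the $i$-th wire of $J$. Moreover, with
$T=\theta+(1-\theta)\mathsf{S}/q$,
\begin{equation}
\E\,M_{ab}\otimes M_{a'b'}=\frac{\mathbf{1}_{a=a',\,b=b'}}{D}\,T^{\otimes n},
\qquad\E\,M_{ab}XM_{a'b'}=\frac{\mathbf{1}_{a=a',\,b=b'}}{D}\,\cN_{J}X.
\label{two}
\end{equation}
We have $\tau(T)=1-p$ and $\eta:=\|T\|=\theta+(1-\theta)/q<1$.
\end{lemma}

\noindent\textbf{Proof.} It is enough to take $n=1$. The partial transposes of
the gate $G$ are unitary. Hence the normalized partial trace of
$G^{\ast}(1\otimes X)G$ over the second factor is $\tau(X)1$. The choice
$X=\sigma_{a}$ shows that $\sigma_{0}$ does not occur in the expansion, and the
choice $X=\sigma_{a}\sigma_{a'}$ gives $LL^{\ast}=1$.

For $G=G^{0}$, the numbers $\tau(L_{ab})$ form the matrix of the map
$X\mapsto\sum_{k}\lambda_{k}B_{k}^{\ast}XB_{k}$ on traceless matrices. So
(\ref{basis}) gives
\[
\sum_{a,b}\tau(L_{ab})^{2}=q^{2}\sum_{k}\lambda_{k}^{2}-1=D(1-p).
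\]
The $\lambda_{k}$ are unchanged by one-site unitaries, by partial
transposition and by exchanging the two factors, so this holds in all cases.

The random one-site gates conjugate the entries of $L$ by a Haar unitary. They
also multiply $L$ on both sides by independent matrices of the adjoint
representation, which is absolutely irreducible. By Schur's lemma, the first
identity in (\ref{two}) holds with $T$ a linear combination of $1$ and
$\mathsf{S}$. This combination is determined by $\tr T=q^{2}(1-p)$ and
$\tr(T\mathsf{S})=q$. The second identity is a rewriting of the first.
$\square$

\bigskip

Set $\varrho_{k}=q^{k}\rho_{k}$ and $\varrho_{0}=1$, so that
$\tau(\varrho_{k})=1$. Let $\cF_{k}$ be generated by the gates $G_{ij}$,
$1\leq i<j\leq k$. To pass from $k$ to $k+1$ we add a pair, apply
$V=G_{1,k+1}\cdots G_{k,k+1}$ and trace out $l_{k+1}$. Thus
$\varrho_{k+1}=\Phi_{k+1}(\varrho_{k})$, where
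\[
\Phi_{k+1}(X)=q\tr_{l_{k+1}}\big[V(X\otimes|\phi\rangle\langle\phi|)V^{\ast}
\big].
\]
This map is completely positive and preserves $\tau$, so it contracts
$\|\cdot\|_{1}$.

Let a tilde denote the partial transpose on $l_{k+1}$. Then
$\widetilde{V}=\widetilde{G}_{k,k+1}\cdots\widetilde{G}_{1,k+1}$ is unitary.
Identifying $l_{k+1}$ with $r_{k+1}$ and inserting the definition of $\phi$, we
obtain
\begin{equation}
\Phi_{k+1}(X)=A(X\otimes1)A^{\ast},\qquad A=m\widetilde{V},\qquad
A^{\ast}A=1+H,\label{rec}
\end{equation}
where, by Lemma \ref{LemLine},
\begin{equation}
H=\widetilde{V}^{\ast}\delta\widetilde{V}=\sum_{a,b}\tau(\delta\sigma_{a})\,
M_{ab}\otimes\sigma_{b},\qquad\|H\|\leq q-1.\label{H}
\end{equation}
For $k=0$ we have $H=\delta$. We write $X$ for $X\otimes1$. For
$\cF_{k}$-measurable operators $X,X'$ on $r_{1},\ldots,r_{k}$, (\ref{two}) and
(\ref{H}) give
\begin{equation}
\tau(XH)=0,\qquad\E\big(\tau(X'HXH)\,|\,\cF_{k}\big)=\beta\,\tau(X'\cN X).
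\label{HH}
\end{equation}

Among $r_{1},\ldots,r_{k}$ we call $r_{k}$ the youngest wire and $r_{1}$ the
oldest. The \emph{depth} of a string is the least $d$ such that it is supported
on the $d$ youngest wires. Put $\Phi_{j,k}=\Phi_{k}\circ\cdots\circ\Phi_{j+1}$
and $\varrho_{k,d}=\Phi_{k-d,k}(1)$. In $\widetilde{V}$ the gates on the older
wires act first. They therefore cancel in $\varrho_{k,d}$, which acts on the
$d$ youngest wires, is independent of $\cF_{k-d}$, and has the law of
$\varrho_{d}$. In the original circuit the gates on the older wires can be
applied last. Consequently
\begin{equation}
\text{the part of }\Phi_{k-d,k}(X)\text{ of depth at most }d\text{ is }
\tau(X)\varrho_{k,d}.\label{marginal}
\end{equation}
In particular $\varrho_{k,d}$ is the part of $\varrho_{k}$ of depth at most
$d$.

\subsection{Bounds on second moments}

Put $\pi_{d}=\E\tau(\varrho_{d}^{2})$.

\begin{lemma}
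\label{LemDecay}Let $j\leq k$ and let $X$ be a nonrandom Hermitian operator on
$r_{1},\ldots,r_{j}$. Then
\begin{equation}
\E\|\Phi_{j,k}X\|_{2}^{2}\leq\pi_{k-j}\|X\|_{2}^{2}.\label{L2}
\end{equation}
If the oldest nontrivial factor of the string $P$ is on $r_{i}$, then
\begin{equation}
\E\,\tau(P\,\Phi_{j,k}X)^{2}\leq q^{|P|}\,\eta^{k-\max(i,j)}\|X\|_{1}^{2}.
\label{decay}
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Extend the left side of (\ref{L2}) to a Hermitian form
on all complex $X$. For $k>j$ it is invariant under conjugation by one-site
unitaries. The spans of the strings with a given support are inequivalent
irreducible representations of this group. So the form is diagonal, and scalar
on each span. Each span contains a unitary $U$. By (\ref{rec}),
$\Phi_{j,k}X=A'(X\otimes1)A'^{\ast}$ for some matrix $A'$, and H\"{o}lder's
inequality gives $\|\Phi_{j,k}U\|_{2}\leq\|A'\|_{4}^{2}=\|\Phi_{j,k}1\|_{2}$.
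This proves (\ref{L2}).

For (\ref{decay}), write $P=\sigma_{a}\otimes P'$ with $\sigma_{a}$ on $r_{i}$.
The gates on the wires older than $r_{i}$ can be applied last and play no
role. Apply first the gates on the wires younger than $r_{i}$, and condition
on them. Then
\[
\tau(P\,\Phi_{j,k}X)=\tr(\omega P'\,V^{\ast}\sigma_{a}V),
\]
where $\omega$ is fixed, $\tr|\omega|=\|X\|_{1}$, and $V$ is the product of the
$n=k-\max(i,j)$ gates on $r_{i}$. For $n\geq1$, (\ref{two}) gives
\[
\E(V^{\ast}\sigma_{a}V)^{\otimes2}=D^{-1}\sum_{b}\sigma_{b}\otimes\sigma_{b}
\otimes T^{\otimes n}.
\]
Thus this operator has norm at most $q\eta^{n}$, which is also true for $n=0$.
It remains to use $\|P'\|^{2}\leq q^{|P|-1}$. $\square$

\bigskip

For $k\geq d$ define
\[
g_{d}=\sum_{P\text{ of depth }d}\theta^{|P|}\,\E\,\tau(P\varrho_{k})^{2}.
\]
By (\ref{marginal}) this does not depend on $k$, and $g_{0}=1$.

\begin{lemma}
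\label{LemPurity}We have $g_{d}\leq Ce^{-cd}$ and $\pi_{d}=\gamma d+O(1)$,
where $\gamma=\beta\sum_{d\geq0}g_{d}\geq\beta$.
\end{lemma}

\noindent\textbf{Proof.} Let $\bar{g}_{d}=g_{0}+\cdots+g_{d}=\E\|\varrho_{d}
\|_{\theta}^{2}$. By (\ref{rec}) and (\ref{HH}),
\[
\pi_{d+1}=\pi_{d}+\beta\bar{g}_{d},\qquad\text{so that}\qquad
\pi_{d}\leq(1+\beta d)\,\bar{g}_{d-1}.
\]
The strings with $|P|>\varepsilon d$ contribute at most
$\theta^{\varepsilon d}\pi_{d}$ to $g_{d}$. By (\ref{decay}) with $j=0$, the
others contribute at most
$\eta^{d-1}\sum_{i\leq\varepsilon d}\binom{d}{i}(qD)^{i}$. This is
exponentially small if $\varepsilon$ is small enough. Hence
$g_{d}\leq Ce^{-cd}\pi_{d}$, and
\[
\bar{g}_{d}\leq\big(1+C(1+\beta d)e^{-cd}\big)\bar{g}_{d-1}.
\]
So $\bar{g}_{d}$ is bounded and $\pi_{d}=O(d+1)$. Both claims follow. $\square$

\bigskip

The next lemma is a form of the inequality of Bonami (1970). For qubits see
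Montanaro and Osborne (2010).

\begin{lemma}
\label{LemBonami}For every Hermitian $X$ and every integer $n\geq0$,
\[
\|X\|_{\theta}^{2}\leq\theta^{n}\|X\|_{2}^{2}+(4qD)^{n}\|X\|_{1}\|X\|_{2}.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $\varepsilon^{2}=1/(4qD)$ and let $\mathcal{T}$
multiply each string by $\varepsilon^{|P|}$. We show that
$\|\mathcal{T}X\|_{4}\leq\|X\|_{2}$, by induction on the number of wires. Write
$X=X_{0}\otimes1+\sum_{a}X_{a}\otimes\sigma_{a}$ and set
\[
x=\|\mathcal{T}X_{0}\|_{4},\qquad y=\varepsilon\Big\|\sum_{a}\mathcal{T}X_{a}
\otimes\sigma_{a}\Big\|_{4}.
\]
In the expansion of $\tau((\mathcal{T}X)^{4})$ the term linear in $\varepsilon$
vanishes. By H\"{o}lder's inequality,
\[
\|\mathcal{T}X\|_{4}^{4}\leq x^{4}+6x^{2}y^{2}+4xy^{3}+y^{4}\leq
(x^{2}+4y^{2})^{2}.
\]
The induction hypothesis gives $x\leq\|X_{0}\|_{2}$ and
$4y^{2}\leq\sum_{a}\|X_{a}\|_{2}^{2}$, as required.

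By duality,
$\|\mathcal{T}X\|_{2}^{2}\leq\|X\|_{4/3}^{2}\leq\|X\|_{1}\|X\|_{2}$. We use
this for the strings with $|P|\leq n$, and $\theta^{|P|}\leq\theta^{n}$ for the
others. $\square$

\subsection{Bounds on the resolvent}

For $z>0$ define
\[
K_{k}=\varrho_{k}(z+\varrho_{k})^{-1},\qquad\kappa_{k}=\tau(K_{k}),\qquad
\chi_{k}=\tau(K_{k}-K_{k}^{2}),\qquad Y_{k}=K_{k}^{1/2}HK_{k}^{1/2},
\]
where $H$ belongs to the step from $k$ to $k+1$. Then $0\leq K_{k}<1$ and
$0\leq\chi_{k}\leq\kappa_{k}\leq1/z$. Also $\|K_{k}\|_{2}^{2}\leq1/z$ and
$\|Y_{k}\|_{1}\leq q/z$.

\begin{lemma}
\label{LemStep}Write $K=K_{k}$ and $Y=Y_{k}$. Then
$\kappa_{k+1}\leq\kappa_{k}$ and
\begin{equation}
\big|\kappa_{k+1}-\kappa_{k}+\tau((1-K)Y^{2})\big|\leq\tau(|Y|^{3}).
\label{step}
\end{equation}
For $\iota=1,2$, the operator
$E_{k+1}=K_{k+1}^{\iota}-\Phi_{k+1}(K_{k}^{\iota})$ satisfies
\begin{equation}
\|E_{k+1}\|_{2}\leq C\|Y\|_{2},\qquad\|E_{k+1}\|_{1}\leq Cz^{-1/2}\|Y\|_{2}.
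\label{lin}
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} The matrix $\varrho_{k+1}$ has the same spectrum as
$\varrho_{k}^{1/2}(1+H)\varrho_{k}^{1/2}$, and
\begin{equation}
z+\varrho_{k}^{1/2}(1+H)\varrho_{k}^{1/2}=(z+\varrho_{k})^{1/2}(1+Y)
(z+\varrho_{k})^{1/2}.\label{factor}
\end{equation}
Hence $1-\kappa_{k+1}=\tau((1-K)(1+Y)^{-1})$. By (\ref{HH}) we have
$\tau((1-K)Y)=0$, so
\[
\kappa_{k}-\kappa_{k+1}=\tau\big((1-K)Y^{2}(1+Y)^{-1}\big)\geq0.
\]
Let $S=(1+Y)^{1/2}$. Since $K+Y\geq0$, we have
$0\leq S^{-1}(1-K)S^{-1}\leq1$. So (\ref{step}) follows from
$Y^{2}(1+Y)^{-1}=Y^{2}-Y^{3}S^{-2}$.

Put $R=AK^{1/2}S^{-1}$. By (\ref{rec}) and (\ref{factor}), $K_{k+1}=RR^{\ast}$.
Thus $\|R\|\leq1$ and $\|R\|_{2}^{2}\leq1/z$. Moreover
\[
K_{k+1}-\Phi_{k+1}(K)=-RYR^{\ast},\qquad
K_{k+1}^{2}-\Phi_{k+1}(K^{2})=R(R^{\ast}R-SKS)R^{\ast}.
\]
We have $SR^{\ast}RS=K+Y$, $\|S\|\leq\sqrt{q}$ and
$\|S-1\|_{2}\leq\|Y\|_{2}$. So both $R^{\ast}R$ and $SKS$ are within
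$C\|Y\|_{2}$ of $K$ in the norm $\|\cdot\|_{2}$. H\"{o}lder's inequality now
gives (\ref{lin}). $\square$

\bigskip

In the rest of this subsection and in the next one, $C_{0}$ is fixed, $z$ is
large and $k\leq C_{0}z$. The following proposition says that, in the norm
$\|\cdot\|_{\theta}$, the operators $K_{k}$ and $K_{k}^{2}$ are nearly
multiples of a marginal of $\varrho_{k}$.

\begin{proposition}
\label{PropLocal}Let $\Delta=\lceil\log^{3}z\rceil$ and $j=\max(k-\Delta,0)$.
For $\iota=1,2$,
\begin{equation}
K_{k}^{\iota}=\tau(K_{j}^{\iota})\,\varrho_{k,k-j}+Z,\qquad
\E\|Z\|_{\theta}^{2}\leq z^{-2-c}.\label{local}
\end{equation}
Moreover,
\begin{equation}
\E\|Y_{k}\|_{2}^{2}=\beta\,\E\|K_{k}\|_{\theta}^{2}\leq Cz^{-2}.\label{Y2}
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} The equality in (\ref{Y2}) is (\ref{HH}). Let
$\Upsilon=\max_{k\leq C_{0}z}\E\|Y_{k}\|_{2}^{2}$ and
$X=K_{j}^{\iota}-\tau(K_{j}^{\iota})$. By telescoping,
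\[
Z=\Phi_{j,k}X+\sum_{i=j+1}^{k}\Phi_{i,k}E_{i}.
\]

If $j=0$ then $X=0$. Otherwise (\ref{marginal}) shows that $\Phi_{j,k}X$ contains
only strings of depth greater than $\Delta$. There are at most $(q^{2}k)^{n}$
strings with $|P|\leq n$. Conditioning on $\cF_{j}$ and using Lemma
\ref{LemDecay}, we obtain
\[
\E\|\Phi_{j,k}X\|_{\theta}^{2}\leq\theta^{n}\pi_{\Delta}+4(q^{3}k)^{n}
\eta^{\Delta}\leq z^{-3},
\]
when $n$ is a sufficiently large multiple of $\log z$.

For the other terms, (\ref{L2}), Lemma \ref{LemPurity} and (\ref{lin}) give
\[
\E\|\Phi_{i,k}E_{i}\|_{2}^{2}\leq C\Delta\Upsilon,\qquad
\E\|\Phi_{i,k}E_{i}\|_{1}^{2}\leq C\Upsilon/z.
\]
Apply Lemma \ref{LemBonami} with the largest $n$ such that
$(4qD)^{n}\leq z^{1/4}$. It gives
$\E\|\Phi_{i,k}E_{i}\|_{\theta}^{2}\leq C\Delta z^{-c}\Upsilon$. There are at
most $\Delta$ such terms, so with a smaller $c$,
\[
\E\|Z\|_{\theta}^{2}\leq2z^{-3}+z^{-c}\Upsilon.
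\]
Taking $\iota=1$ and using Lemma \ref{LemPurity}, we find
$\Upsilon\leq Cz^{-2}+Cz^{-c}\Upsilon$. Hence $\Upsilon\leq Cz^{-2}$ for large
$z$, and both claims follow. $\square$

\bigskip

We also need an approximate form, for $K_{k}$, of the error correction
condition of Knill and Laflamme (1997).

\begin{lemma}
\label{LemKL}Fix $n\geq0$ and let $k>n$. For every random operator $Q$ on the
$n$ youngest wires with $\|Q\|\leq1$,
\[
\E\big\|K_{k}^{1/2}\big(Q-\tau(Q\varrho_{k})\big)K_{k}^{1/2}\big\|_{2}^{2}\leq
C_{n}z^{-3/2}.
\]
\end{lemma}

\noindent\textbf{Proof.} We use induction on $n$, the case $n=0$ being trivial.
We may assume that $Q$ is Hermitian and that $\tau(Q\varrho_{k})=0$. Write
$K=K_{k-1}$ and let $A=m\widetilde{V}$ belong to $\Phi_{k}$. By (\ref{lin}) and
(\ref{Y2}), replacing $K_{k}$ by $\Phi_{k}(K)$ in $\tau(K_{k}QK_{k}Q)$ changes
its mean by $O(z^{-3/2})$. The new quantity is
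$\|K^{1/2}A^{\ast}QAK^{1/2}\|_{2}^{2}$.

Factor $\widetilde{V}=V'V''$, where $V''$ contains the gates on the set $J$ of
the $k-n$ oldest wires, and let $M$ be the matrix given by Lemma \ref{LemLine}
for $V''$. Expand
\[
V'^{\ast}m^{\ast}QmV'=Q_{0}\otimes1+\sum_{a}Q_{a}\otimes\sigma_{a}.
\]
The coefficients are bounded operators on the $n-1$ youngest wires among
$r_{1},\ldots,r_{k-1}$, and
\[
A^{\ast}QA=Q_{0}\otimes1+\sum_{a,b}Q_{a}M_{ab}\otimes\sigma_{b}.
\]
Since $\tau(Q_{0}\varrho_{k-1})=\tau(Q\varrho_{k})=0$, the induction hypothesis
applies to $Q_{0}$. Expand each $Q_{a}$ in strings $P$. These are supported
outside $J$, so (\ref{two}) and (\ref{Y2}) give
\[
\E\|K^{1/2}PM_{ab}K^{1/2}\|_{2}^{2}=D^{-1}\E\,\tau(PKP\,\cN_{J}K)\leq
C_{n}\E\|K\|_{J}^{2}\leq C_{n}z^{-2}.
\]
The lemma follows by the triangle inequality. $\square$

\subsection{A bound on the fourth moment}

By (\ref{Y2}) we have $\E\tau(Y_{k}^{4})=O(z^{-2})$. The improvement below
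excludes the possibility that a few eigenvalues of order one carry the second
moment of $Y_{k}$. Its first step is modelled on the proof of the matrix
Khintchine inequality by integration by parts; see Tropp (2018).

\begin{proposition}
\label{PropFour}For every $\varepsilon>0$ there is $n$ such that, for all large
$z$ and all $n<k\leq C_{0}z$,
\[
\E\,\tau(Y_{k}^{4})\leq\varepsilon z^{-2}.
\]
\end{proposition}

\noindent\textbf{Proof.} We shall choose integers $h$, $\ell$ and $n>h+\ell$,
in this order. Let $K=K_{k}$, and let $J$ consist of the wires $r_{i}$ with
$k-n<i\leq k-n+\ell$. Split the matrix $M$ in (\ref{H}) into three factors,
belonging to the wires younger than $J$, the wires of $J$, and the wires older
than $J$. Then $Y_{k}$ is a sum of at most $D^{4}$ terms, each of which is a
bounded matrix tensored with an operator
\[
y=K^{1/2}\xi\zeta K^{1/2}.
\]
Here $\zeta$ is an entry of the middle factor, and $\xi$ is the product of an
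entry of each outer factor. So $\xi$ and $\zeta$ are commuting Hermitian
contractions, and $K$, $\xi$, $\zeta$ are independent. It suffices to bound
$\E\tau(y^{4})$.

\smallskip

\emph{Step 1: integration by parts.} For $r_{i}\in J$, let $v_{i}$ be the Haar
unitary acting on the new wire at the output of $\widetilde{G}_{i,k+1}$. For
$\omega=(i,a)$, let $\partial_{\omega}$ be the derivative at $s=0$ along the
flow $v_{i}\mapsto e^{\sqrt{-1}s\sigma_{a}}v_{i}$, which preserves Haar measure.
Put $\zeta_{\omega}=\partial_{\omega}\zeta$ and
$y_{\omega}=\partial_{\omega}y$. These operators are Hermitian, and
$\|\zeta_{\omega}\|\leq C$.

The operator $\zeta$ is linear in the adjoint representation of each $v_{i}$.
By (\ref{basis}), $\sum_{a}[\sigma_{a},[\sigma_{a},X]]=2q^{2}X$ for traceless
$X$. Hence $\sum_{\omega}\partial_{\omega}^{2}y=-2q^{2}\ell\,y$. Multiplying by
$y^{3}$ and integrating by parts, we get
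\[
2q^{2}\ell\,\E\tau(y^{4})=\sum_{\omega}\E\tau\big(2y^{2}y_{\omega}^{2}
+yy_{\omega}yy_{\omega}\big)\leq3\sum_{\omega}\E\tau(y^{2}y_{\omega}^{2}).
\]
Now
\[
\frac{1}{\ell}\sum_{\omega}y_{\omega}^{2}=K^{1/2}\xi B\xi K^{1/2},\qquad
\text{where}\quad B=\frac{1}{\ell}\sum_{\omega}\zeta_{\omega}K\zeta_{\omega}.
\]
By the Cauchy--Schwarz inequality, and because $0\leq\xi K\xi\leq1$,
\[
\E\tau(y^{4})\leq\E\tau(\xi K\xi\,B\,\xi K\xi\,B)\leq\E\tau(\xi K\xi\,B^{2}).
\]
The operator $B$ does not involve $\xi$. Averaging over $\xi$ by (\ref{two}),
we obtain
\begin{equation}
\E\tau(y^{4})\leq\E\tau(B^{2}\,\cN_{J^{c}}K).\label{y4}
\end{equation}

\emph{Step 2: the summands of $B$ are nearly orthogonal.} Let $V_{i}$ be the
product of the gates $\widetilde{G}_{i',k+1}$ with $r_{i'}\in J$ and $i'\le i$,
and let $V_{J}$ be the product over all of $J$. Put
$\Sigma_{\omega}=V_{i}^{\ast}\sigma_{a}V_{i}$ for $\omega=(i,a)$. The operator
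$\zeta$ is a coefficient in the expansion of some
$V_{J}^{\ast}\sigma_{b}V_{J}$. Therefore $\zeta_{\omega}$ is the same
coefficient of $\sqrt{-1}\,[V_{J}^{\ast}\sigma_{b}V_{J},\Sigma_{\omega}]$, and
for real numbers $x_{\omega}$,
\[
\Big\|\sum_{\omega}x_{\omega}\zeta_{\omega}\Big\|_{2}\leq C\Big\|\sum_{\omega}
x_{\omega}\Sigma_{\omega}\Big\|_{2}.
\]
So the Gram matrix of the $\zeta_{\omega}$ is dominated by a multiple of the
Gram matrix of the $\Sigma_{\omega}$.

Let $\omega=(i,a)$ and $\omega'=(i',a')$ with $i>i'$. Then
$\tau(\Sigma_{\omega}\Sigma_{\omega'})$ is the normalized trace of the $(a,a')$
entry of $L^{(i)}\cdots L^{(i'+1)}$. By Lemma \ref{LemLine} its mean square is
$(1-p)^{i-i'}/D$. Consequently
\begin{equation}
\E\sum_{\omega,\omega'}|\tau(\zeta_{\omega}\zeta_{\omega'})|^{2}\leq
C\,\E\sum_{\omega,\omega'}|\tau(\Sigma_{\omega}\Sigma_{\omega'})|^{2}\leq
C\ell.\label{gram}
\end{equation}

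Next,
\[
\tau(B^{2})=\ell^{-2}\sum_{\omega,\omega'}\|K^{1/2}\zeta_{\omega}
\zeta_{\omega'}K^{1/2}\|_{2}^{2}.
\]
We apply Lemma \ref{LemKL} to $Q=\zeta_{\omega}\zeta_{\omega'}$, which is
bounded and supported on $J$. Expanding $Q$ in strings and using
(\ref{decay}), we have
$\E|\tau(Q\varrho_{k})-\tau(Q)|^{2}\leq C_{\ell}\eta^{n-\ell}$. Together with
(\ref{gram}) and $\|K\|_{2}^{2}\leq1/z$, this gives
\begin{equation}
\E\tau(B^{2})\leq\frac{1}{z}\Big(\frac{C}{\ell}+C_{\ell}\eta^{n-\ell}
+C_{n}z^{-1/2}\Big)\leq\frac{C}{\ell z},\label{B2}
\end{equation}
provided that $n$, and then $z$, are large enough.

\smallskip

\emph{Step 3: conclusion.} By Proposition \ref{PropLocal},
\[
K=\kappa_{j}\varrho_{k,h}+Z',\qquad Z'=\kappa_{j}(\varrho_{k,k-j}
-\varrho_{k,h})+Z.
\]
Strings of depth at most $n-\ell$ do not meet $J$. For the other strings, and
for $Z$, we use $\|\cdot\|_{J^{c}}^{2}\leq\theta^{-\ell}\|\cdot\|_{\theta}^{2}$.
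Lemma \ref{LemPurity} and (\ref{local}) then give
\[
\E\|Z'\|_{J^{c}}^{2}\leq Cz^{-2}\big(e^{-ch}+\theta^{-\ell}e^{-c(n-\ell)}
+\theta^{-\ell}z^{-c}\big)\leq Cz^{-2}e^{-ch},
\]
again when $n$, and then $z$, are large enough. Since
$\|\varrho_{k,h}\|_{J^{c}}=\|\varrho_{k,h}\|_{\theta}$, we also get
$\E\|K\|_{J^{c}}^{2}\leq Cz^{-2}$.

We have $0\leq B^{2}\leq CB$, and $\cN_{J^{c}}^{1/2}$ commutes with
multiplication by $\zeta_{\omega}$. Hence
\[
\|B^{2}\|_{J^{c}}\leq C\|B\|_{J^{c}}\leq C\|K\|_{J^{c}}.
\]
Finally, $\|\kappa_{j}\cN_{J^{c}}\varrho_{k,h}\|\leq q^{h}/z$. Inserting these
bounds and (\ref{B2}) in (\ref{y4}), we obtain
\[
\E\tau(y^{4})\leq\frac{q^{h}}{z}\,\E\tau(B^{2})+C\,\E\big(\|K\|_{J^{c}}
\|Z'\|_{J^{c}}\big)\leq\frac{C}{z^{2}}\Big(\frac{q^{h}}{\ell}+e^{-ch/2}\Big).
\]
The constant $C$ does not depend on $h$, $\ell$ or $n$. It remains to take $h$
large, and then $\ell$ large. $\square$

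\subsection{Proof of Theorem \ref{ThSpectrum}}

The first assertion is Lemma \ref{LemPurity}. For the second, we show that
$\kappa_{k}(z)$ approximately solves the Burgers equation
$\partial_{k}\kappa=\gamma\kappa\,z\partial_{z}\kappa$. We then follow a
characteristic, as is customary for free multiplicative Brownian motion (Biane,
1997).

Fix $s>0$, let $w=W(s)$, and put
\[
z_{k}=\frac{\gamma t}{w}\,e^{-wk/t},\qquad0\leq k\leq t.
\]
All the $z_{k}$ are of order $t$, and $z_{t}=\gamma t/s$. So the preceding
estimates apply with some $C_{0}=C_{0}(s)$. In the $k$-th term of each sum
below, all quantities are evaluated at $z=z_{k}$.

By Proposition \ref{PropFour}, (\ref{Y2}) and the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{k<t}\E\tau(|Y_{k}|^{3})=o(1/t).\label{third}
\end{equation}
Here the first $n+1$ terms are bounded by means of
$\tau(|Y_{k}|^{3})\leq q\tau(Y_{k}^{2})$. By (\ref{lin}) and (\ref{Y2}), and
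because $\Phi_{k+1}$ preserves $\tau$, we also have, for each fixed $z$ of
order $t$,
\begin{equation}
\E|\kappa_{k+1}-\kappa_{k}|+\E|\chi_{k+1}-\chi_{k}|\leq Ct^{-3/2}.\label{slow}
\end{equation}

Let $\psi_{k}=\tau((1-K_{k})Y_{k}^{2})$. We claim that
\begin{equation}
\E\max_{N\leq t}\Big|\sum_{k<N}(\psi_{k}-\gamma\kappa_{k}\chi_{k})\Big|
=o(1/t).\label{drift}
\end{equation}
First,
\[
\psi_{k}^{2}\leq\tau(|Y_{k}|)\,\tau(|Y_{k}|^{3})\leq Ct^{-1}\tau(|Y_{k}|^{3}).
\]
By (\ref{third}) and Doob's inequality, we may therefore replace $\psi_{k}$ in
(\ref{drift}) by $\E(\psi_{k}|\cF_{k})$. According to (\ref{HH}), this equals
$\beta\tau((K_{k}-K_{k}^{2})\cN K_{k})$. Proposition \ref{PropLocal} and Lemma
\ref{LemPurity} show that, for fixed $h$ and $k\geq\Delta$,
\[
\E\Big|\E(\psi_{k}|\cF_{k})-\beta\kappa_{j}\chi_{j}\|\varrho_{k,h}
\|_{\theta}^{2}\Big|\leq Ct^{-2}(t^{-c}+e^{-ch}),\qquad j=k-\Delta.
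\]
The terms with $k<\Delta$ contribute $O(t^{-2}\log^{3}t)$ in total, by
(\ref{Y2}).

The variable $\|\varrho_{k,h}\|_{\theta}^{2}$ is bounded by $q^{h}$,
$\cF_{k}$-measurable and independent of $\cF_{k-h}$. Its mean is
$\bar{g}_{h}=\gamma/\beta+O(e^{-ch})$. The factor $\kappa_{j}\chi_{j}$ is
$\cF_{k-h}$-measurable and at most $Ct^{-2}$. Splitting the sum according to
$k$ modulo $h$, we get $h$ martingales. So replacing
$\|\varrho_{k,h}\|_{\theta}^{2}$ by its mean costs at most $C_{h}t^{-3/2}$. By
(\ref{slow}), replacing $\kappa_{j}\chi_{j}$ by $\kappa_{k}\chi_{k}$ costs
$O(t^{-3/2}\log^{3}t)$. Letting $t\rightarrow\infty$ and then
$h\rightarrow\infty$, we obtain (\ref{drift}).

We now account for the change of $z$. Since $-z\partial_{z}\kappa_{k}=\chi_{k}$,
$|z\partial_{z}\chi_{k}|\leq1/z$ and $w/t=\gamma/z_{0}$,
\[
\kappa_{k+1}(z_{k+1})-\kappa_{k+1}(z_{k})=\frac{\gamma}{z_{0}}\,\chi_{k+1}
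(z_{k})+O(t^{-3}).
\]
Set $x_{k}=z_{0}\kappa_{k}(z_{k})-1$, so that $x_{0}=-1/(1+z_{0})$. Combining
the last display with (\ref{step}) and (\ref{third})--(\ref{drift}), we find
\[
x_{N}=-\gamma\sum_{k<N}\chi_{k}x_{k}+e_{N},\qquad\E\max_{N\leq t}|e_{N}|
\rightarrow0.
\]
As $0\leq\chi_{k}\leq C/t$, Gronwall's inequality gives $\E|x_{t}|\rightarrow0$.
Therefore
\[
\int\frac{\nu_{t}(dx)}{1+sx}=z_{t}\kappa_{t}(z_{t})=e^{-w}(1+x_{t})\rightarrow
\frac{W(s)}{s}\quad\text{in probability.}
\]
This holds for every $s>0$, and $W(s)/s\rightarrow1$ as $s\rightarrow0$. The
theorem follows from the continuity theorem for Stieltjes transforms, applied
along almost surely convergent subsequences. $\square$

\subsection{Proof of Theorem \ref{ThEntropy}}

By the definition of $\nu_{t}$,
\[
S_{\alpha}(t)-t\log q+\log(\gamma t)=
\begin{cases}
(1-\alpha)^{-1}\log\int x^{\alpha-1}\nu_{t}(dx), & \alpha\neq1,\\
-\int\log x\,\nu_{t}(dx), & \alpha=1.
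\end{cases}
\]
So we have to control $\nu_{t}$ near infinity and near zero.

By Lemma \ref{LemPurity},
$\E\int x\,\nu_{t}(dx)\rightarrow1=\int x\,\nu(dx)$. Subtracting the integral
of $\min(x,e)$ and using Theorem \ref{ThSpectrum}, we get
\begin{equation}
\E\int(x-e)_{+}\,\nu_{t}(dx)\rightarrow0.\label{upper}
\end{equation}

For the behavior near zero, fix any $z>0$ and let
$F_{k}=\tau(\log(1+\varrho_{k}/z))$. By (\ref{factor}),
$F_{k+1}-F_{k}=\tau(\log(1+Y_{k}))$. Since $\tau(Y_{k})=0$ and
$-1<Y_{k}\leq q$, this is at most $-c\,\tau(Y_{k}^{2})$. By (\ref{HH}) and Lemma
\ref{LemStep}, for $k<t$,
\[
\E\tau(Y_{k}^{2})=\beta\,\E\|K_{k}\|_{\theta}^{2}\geq\beta\,\E\kappa_{k}^{2}
\geq\beta\,\E\kappa_{t}^{2}.
\]
Summing over $k<t$ and using $F_{t}\geq0$ and $F_{0}\leq1/z$, we obtain
$\E\kappa_{t}^{2}\leq C/(tz)$. With $z=\varepsilon\gamma t$ it follows that
\begin{equation}
\E\,\nu_{t}([0,\varepsilon])\leq2z\,\E\kappa_{t}(z)\leq C\sqrt{\varepsilon},
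\label{lower}
\end{equation}
uniformly in $t$ and $\varepsilon$.

Theorem \ref{ThSpectrum}, (\ref{upper}) and (\ref{lower}) imply that
$\int f\,d\nu_{t}\rightarrow\int f\,d\nu$ in $\mathbb{L}_{1}$ for
$f(x)=\log x$, and for $f(x)=x^{\alpha-1}$ with $1/2<\alpha\leq2$.

It remains to compute the limits. For $0<\alpha<1$, multiply (\ref{nu}) by
$s^{-\alpha}$ and integrate. After an integration by parts and the substitution
$s=we^{w}$,
\[
\frac{\pi}{\sin\pi\alpha}\int x^{\alpha-1}\nu(dx)=\frac{1}{\alpha}\int
_{0}^{\infty}w^{-\alpha}e^{-\alpha w}\,dw=\alpha^{\alpha-2}\,\Gamma(1-\alpha).
\]
By the reflection formula,
\[
\int x^{\alpha-1}\nu(dx)=\frac{\alpha^{\alpha-1}}{\Gamma(\alpha+1)}.
\]
Since $\nu$ has compact support, this extends analytically to all $\alpha>0$.
Differentiating at $\alpha=1$ gives $\int\log x\,\nu(dx)=\gamma_{E}-1$, and the
theorem follows. $\square$

\end{document}
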